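\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}_u}
\newcommand{\K}{K_u^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Products of TTOs]{A Short Proof of Sedlock's Theorem on Products of
Truncated Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sedlock determined which products of two truncated Toeplitz operators are
truncated Toeplitz operators, and deduced a description of the maximal algebras
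of such operators. We give a short, self-contained proof, for an arbitrary
inner function, by applying one elementary identity twice.
\end{abstract}

\maketitle

\section{Introduction}

We write $\disc$ for the open unit disc, $\torus$ for its boundary, $m$ for
normalized Lebesgue measure on $\torus$, and $\C^*$ for $\C\cup\{\infty\}$. The
Hardy space $H^2$ is regarded both as a space of functions on $\disc$ and as a
subspace of $L^2=L^2(m)$. On it act the shift $S$, which is multiplication by
$z$, and the backward shift $S^*f=(f-f(0))/z$.

Fix a non-constant inner function $u$, and let $P_u$ be the orthogonal
projection of $L^2$ onto the model space $\K=H^2\ominus uH^2$. For
$\Phi\in L^2$, the formula $A_\Phi f=P_u(\Phi f)$ defines an operator on the
bounded functions in $\K$, called the truncated Toeplitz operator (TTO) with
symbol $\Phi$. Those TTOs that extend boundedly to $\K$ form a linear space
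$\TT$, whose systematic study was begun by Sarason~\cite{sarason}. We write
$\Phi\equiv\Psi$ when $A_\Phi=A_\Psi$.

By a theorem of Brown and Halmos~\cite{brownhalmos}, a product $T_\Phi T_\Psi$
of Toeplitz operators on $H^2$ is a Toeplitz operator exactly when $\ol\Phi$ or
$\Psi$ is holomorphic. Sedlock~\cite{sedlock} found the counterpart for TTOs.
He defined classes $\B^\alpha\subset\TT$, $\alpha\in\C^*$, and proved that a
product of two non-scalar operators in $\TT$ lies in $\TT$ exactly when the
factors belong to a common class, which then also contains the product. It
follows that these classes are the maximal algebras in $\TT$. For Toeplitz
matrices, the case $u=z^n$, see Shalom~\cite{shalom}.

Sedlock's proof expands $AB-S_uABS_u^*$, where $S_u=A_z$, and examines the
resulting equation between operators of rank at most two in three cases. To see
that $\B^\alpha$ is closed under multiplication, he identifies it, up to
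adjoints, with the commutant of a rank one perturbation of $S_u$. Chalendar and
Timotin~\cite{ct}, adapting the method of Gu and Patton~\cite{gupatton}, carry
out the expansion when $u(0)=0$ and obtain a cleaner product criterion. In that
case our condition~\eqref{eq:criterion} is an instance of their Theorem~5.2.
They reach general $u$ through the Crofoot transform, whose action on the
classes $\B^\alpha$ they derive from Sedlock's theorem.

The purpose of this paper is to give a shorter proof. Like the authors above,
we compare an operator with its shift, but we do not compress the shift. For a
TTO $A$, Lemma~\ref{lem:key} evaluates $Ax-zAy$ whenever $x-zy$ is a linear
combination of $1$ and $u$. Applying it first to $B$ and then to $A$ yields one
formula, from which we read off both when $AB$ is a TTO and which class it
belongs to. This proof (Theorem~\ref{thm:main}) treats all $u$ and all $\alpha$
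at once. It needs no expansion of operator products, no commutants and no
Crofoot transform. The only earlier theorem on TTOs that it uses is Sarason's
shift invariance criterion, whose short proof we include.

Throughout, $\ip{f}{g}=\int f\ol g\,dm$, the operator $f\otimes g$ sends $h$ to
$\ip{h}{g}f$, and a scalar operator is a multiple of $I$.

\section{Background}

The space $\K$ is invariant under $S^*$, and $S_u^*$ is the restriction of
$S^*$ to it. Its reproducing kernels
\[
K^u_\lambda=\frac{1-\ol{u(\lambda)}u}{1-\ol\lambda z},\qquad\lambda\in\disc,
\]
are bounded functions with dense span. If $A_\Phi\in\TT$, then
\begin{equation}\label{eq:kernel}
(A_\Phi f)(\lambda)=\int\Phi f\,\ol{K^u_\lambda}\,dm
\qquad(f\in\K,\ \lambda\in\disc),
\end{equation}
since this holds for bounded $f$ and both sides are continuous in $f$.

The map $Cf=\wt f=u\ol{zf}$ is an antilinear isometric involution of $L^2$. A
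function $f$ lies in $\K$ if and only if $f$ and $\wt f$ both lie in $H^2$. We
will work with the subspaces
\[
\M=\{f\in\K: f(0)=0\}=\K\ominus\C K^u_0,\qquad
\D=\{f\in\K: zf\in\K\}.
\]
Invariance under $S^*$ gives $z\D=\M$, and the relation $C(zf)=\wt f/z$ gives
$C\D=\M$. Hence $g\mapsto u\ol g=C(g/z)$ maps $\M$ onto itself. The functions
$1$ and $u$ are linearly independent, and both are orthogonal to $\M$.

Directly from the definition, $\Phi\equiv0$ for $\Phi\in uH^2+\ol{uH^2}$. In
particular $K^u_0\equiv\ol{K^u_0}\equiv1$. This lets us choose convenient
symbols. The form below is used in~\cite{stz} when $u(0)=0$; compare also
\cite[Proposition~4.3]{sedlock}.

\begin{prop}\label{prop:symbol}
Every $A\in\TT$ has a symbol $c+\varphi+\ol u\psi$ with $c\in\C$ and
$\varphi,\psi\in\M$. If $A$ has an antiholomorphic symbol, we can take
$\varphi=0$.
\end{prop}

\begin{proof}
Write a symbol as $h_1+\ol{h_2}$ with $h_1,h_2\in H^2$, taking $h_1=0$ if it is
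antiholomorphic. Let $\varphi$ and $\chi$ be the projections of $h_1$ and $h_2$
onto $\M$. Since $H^2=\M\oplus\C K^u_0\oplus uH^2$, we have
$h_1+\ol{h_2}\equiv c+\varphi+\ol\chi$ for some $c$. Put $\psi=u\ol\chi$.
\end{proof}

The next result and its proof are due to Sarason
\cite[Theorems~4.1 and~8.1]{sarason}.

\begin{prop}\label{prop:sarason}
If $T$ is a bounded operator on $\K$ and $\ip{T(zf)}{zg}=\ip{Tf}{g}$ for all
$f,g\in\D$, then $T\in\TT$.
\end{prop}

\begin{proof}
By hypothesis, $T-S_uTS_u^*$ has zero compression to $\M=\K\ominus\C K^u_0$, so
it equals $p\otimes K^u_0+K^u_0\otimes q$ for some $p,q\in\K$. Thus, for
bounded $f=\sum f_nz^n$ and $g=\sum g_nz^n$ in $\K$,
\[
\ip{TS^{*n}f}{S^{*n}g}-\ip{TS^{*(n+1)}f}{S^{*(n+1)}g}
=f_n\ip{z^n}{\ol pg}+\ol{g_n}\ip{\ol qf}{z^n}.
\]
Sum over $n\geq0$. As $S^{*n}\to0$ strongly, the result is
$\ip{Tf}{g}=\ip{(p+\ol q)f}{g}$, so $T=A_{p+\ol q}$.
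\end{proof}

\section{A Shift Identity}

The following identity is the basis of the proof.

\begin{lem}\label{lem:key}
Let $A\in\TT$ have the symbol $\Phi=\varphi+\ol u\psi$, where
$\varphi,\psi\in\M$. If $x,y\in\K$ and $x-zy=a-bu$ with $a,b\in\C$, then
\[
Ax-zAy=(a\varphi-b\psi)+\ip{\psi}{\wt y}-\ip{\varphi}{\wt y}\,u.
\]
\end{lem}

\begin{proof}
Let $\lambda\in\disc$. On $\torus$ we have $x-\lambda y=(a-bu)+(z-\lambda)y$
and $(z-\lambda)\ol{K^u_\lambda}=z(1-u(\lambda)\ol u)$. So
by~\eqref{eq:kernel},
\[
(Ax)(\lambda)-\lambda(Ay)(\lambda)
=\ip{\Phi(a-bu)}{K^u_\lambda}+\int zy\Phi\,dm-u(\lambda)\int zy\Phi\ol u\,dm.
\]
The first term on the right is $a\varphi(\lambda)-b\psi(\lambda)$, because
$u\varphi$ and $\ol u\psi=\ol{z\wt\psi}$ are orthogonal to $\K$. For the other
two, $zy\ol u=\ol{\wt y}$ gives
\[
zy\Phi=\psi\ol{\wt y}+zy\varphi,\qquad
zy\Phi\ol u=\varphi\ol{\wt y}+\ol{z\wt y\wt\psi}.
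\]
The functions $zy\varphi$ and $z\wt y\wt\psi$ lie in $zH^1$ and so have mean
zero. The two integrals are therefore $\ip{\psi}{\wt y}$ and
$\ip{\varphi}{\wt y}$.
\end{proof}

For any bounded operator $T$ on $\K$, define $\delta_T\colon\D\to H^2$ by
\[
\delta_Tf=T(zf)-zTf.
\]
This is linear in $T$, and $\delta_I=0$. If $A\in\TT$ has the symbol
$c+\varphi+\ol u\psi$ of Proposition~\ref{prop:symbol}, then the lemma, applied
to $A-cI$ with $x=zf$, $y=f$ and $a=b=0$, gives
\begin{equation}\label{eq:delta}
\delta_Af=\ip{\psi}{\wt f}-\ip{\varphi}{\wt f}\,u\qquad(f\in\D).
\end{equation}
Here $\wt f$ runs through all of $\M$, so $\varphi$ and $\psi$ are determined
by $A$. We call $(\varphi,\psi)$ the \emph{components} of $A$. They both vanish
if and only if $A$ is scalar.

Since $\ip{\delta_Tf}{zg}=\ip{T(zf)}{zg}-\ip{Tf}{g}$ for $f,g\in\D$,
Proposition~\ref{prop:sarason} and~\eqref{eq:delta} together show that
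\begin{equation}\label{eq:test}
T\in\TT\quad\Longleftrightarrow\quad\delta_Tf\perp\M\ \text{ for all }f\in\D.
\end{equation}

\section{TTOs of type $\alpha$}

We recall Sedlock's classes and express them in terms of $\delta_T$.

\begin{defn}[\cite{sedlock}]
For $\alpha\in\C$, the class $\B^\alpha$ consists of the operators in $\TT$
having a symbol $\varphi+\alpha\ol{S_u\wt\varphi}+c$ with $\varphi\in\K$ and
$c\in\C$. The class $\B^\infty$ consists of those having an antiholomorphic
symbol. Members of $\B^\alpha$ are said to be of \emph{type} $\alpha$.
\end{defn}

So that $\infty$ needs no separate treatment later, we write $\alpha\in\C^*$ as
$t/s$ with $(s,t)\in\C^2\setminus\{(0,0)\}$.

\begin{prop}\label{prop:type}
Let $\alpha=t/s$. For a bounded operator $T$ on $\K$, the following are
equivalent.
\begin{enumerate}
\item $T\in\B^\alpha$.
\item $T\in\TT$, and its components satisfy $s\psi=t\varphi$. That is, they are
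$(sh,th)$ for some $h\in\M$.
\item $\delta_Tf\in\C(t-su)$ for all $f\in\D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha\in\C$ and $\varphi\in\K$. The function $S_u\wt\varphi$ differs from
$z\wt\varphi=u\ol\varphi$ by an element of $uH^2$, so
\[
\varphi+\alpha\ol{S_u\wt\varphi}+c\equiv c+\varphi+\alpha\ol u\varphi.
\]
Since $K^u_0\equiv1$ and $\ol uK^u_0\equiv-\ol{u(0)}$, replacing $\varphi$ by
its projection onto $\M$ only alters $c$. Hence (1) and (2) are equivalent for
finite $\alpha$. For $\alpha=\infty$ they are equivalent by
Proposition~\ref{prop:symbol} and the fact that $\ol u\psi$ is antiholomorphic.

By~\eqref{eq:test}, condition (3) implies $T\in\TT$. For $T\in\TT$,
formula~\eqref{eq:delta} turns (3) into the statement
$\ip{s\psi-t\varphi}{\wt f}=0$ for all $f\in\D$, which is (2).
\end{proof}

In particular, $\B^\alpha$ is a linear space containing $I$.

\section{Algebras of TTOs}

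We can now prove the main theorem, which is \cite[Theorem~5.2]{sedlock}.

\begin{thm}\label{thm:main}
Let $A,B\in\TT$. Then $AB\in\TT$ if and only if one of $A,B$ is scalar, or
$A,B\in\B^\alpha$ for some $\alpha\in\C^*$. If $A,B\in\B^\alpha$, then
$AB\in\B^\alpha$.
\end{thm}

\begin{proof}
Everything is clear if $A$ or $B$ is scalar, so assume neither is. Let
$(\varphi,\psi)$ and $(\varphi',\psi')$ be their components. Subtracting a
scalar from $A$ affects none of the assertions, so we may assume that $A$ has
the symbol $\varphi+\ol u\psi$.

Let $f\in\D$, and put $x=B(zf)$ and $y=Bf$. By~\eqref{eq:delta},
\[
x-zy=a-bu,\qquad\text{where }a=\ip{\psi'}{\wt f},\quad b=\ip{\varphi'}{\wt f}.
\]
Thus Lemma~\ref{lem:key} applies to $x$ and $y$, and gives
\begin{equation}\label{eq:product}
\delta_{AB}f=Ax-zAy
=(a\varphi-b\psi)+\bigl(\ip{\psi}{\wt y}-\ip{\varphi}{\wt y}\,u\bigr).
\end{equation}
The first summand lies in $\M$ and the second is orthogonal to $\M$. So
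by~\eqref{eq:test}, $AB\in\TT$ if and only if the first summand always
vanishes, that is,
\begin{equation}\label{eq:criterion}
\ip{\psi'}{g}\,\varphi=\ip{\varphi'}{g}\,\psi\qquad\text{for all }g\in\M.
\end{equation}

Suppose this holds. As $B$ is not scalar, there is $g_0\in\M$ for which
$(s,t)=(\ip{\varphi'}{g_0},\ip{\psi'}{g_0})\neq(0,0)$. Then $t\varphi=s\psi$,
so $(\varphi,\psi)=(sh,th)$, and $h\neq0$ because $A$ is not scalar.
Now~\eqref{eq:criterion} reads $\ip{s\psi'-t\varphi'}{g}\,h=0$ for all
$g\in\M$, whence $s\psi'=t\varphi'$. By Proposition~\ref{prop:type}, $A$ and
$B$ are both of type $t/s$.

Conversely, suppose both are of type $\alpha=t/s$. Then
$(\varphi,\psi)=(sh,th)$ and $sa=tb$, so~\eqref{eq:product} becomes
\[
\delta_{AB}f=\ip{h}{\wt y}\,(t-su).
\]
By Proposition~\ref{prop:type}, $AB\in\B^\alpha\subset\TT$.
\end{proof}

The classification of algebras follows from this as in~\cite{sedlock}.

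\begin{thm}\label{thm:algebras}
Each $\B^\alpha$ is a weakly closed commutative algebra, and
$\B^\alpha\cap\B^\beta=\C I$ for $\alpha\neq\beta$. Every algebra contained in
$\TT$ lies in some $\B^\alpha$, and the $\B^\alpha$ are exactly the maximal
algebras in $\TT$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $\B^\alpha$ is an algebra, and condition (3) of
Proposition~\ref{prop:type} is preserved by weak operator limits. For bounded
$f,g\in\K$, the expression $\ip{A_\Phi f}{\wt g}=\int z\ol u\Phi fg\,dm$ is
symmetric in $f$ and $g$. Hence $T=CT^*C$ for all $T\in\TT$, which is the
complex symmetry of Garcia and Putinar~\cite{garciaputinar}. For
$A,B\in\B^\alpha$ it gives $AB=C(AB)^*C=(CB^*C)(CA^*C)=BA$.

If $s\psi=t\varphi$ for two different ratios $t/s$, then $\varphi=\psi=0$. So
only scalar operators have more than one type.

Let $\mathcal A\subset\TT$ be an algebra. We may assume that it contains a
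non-scalar operator $A$. Since $A^2\in\TT$, the operator $A$ has a type
$\alpha$, which is unique. If $B\in\mathcal A$, then $AB\in\TT$, so $B$ is
scalar or shares a type with $A$. Thus $\mathcal A\subset\B^\alpha$.

It remains to see that no $\B^\alpha$ is properly contained in another. If
$\M=\{0\}$, they all equal $\C I$. Otherwise the projection $h$ of some
$K^u_\lambda$ onto $\M$ is non-zero, and it is a bounded function. For
$\alpha=t/s$, the operator with symbol $sh+t\ol uh$ is then a non-scalar member
of $\B^\alpha$, and so lies in no other class.
\end{proof}

\section{Properties of $\B^\alpha$}

Sedlock's proof relies on two further facts about $\B^\alpha$. We have not
needed them, but both follow quickly from the results above.

\begin{prop}
If $A\in\B^\alpha$, then $A^*\in\B^{1/\ol\alpha}$.
\end{prop}

\begin{proof}
Conjugating the symbol $c+\varphi+\ol u\psi$ shows that $A^*$ has components
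$(u\ol\psi,u\ol\varphi)$. Now use Proposition~\ref{prop:type}.
\end{proof}

For $|\alpha|\leq1$, the generalized shift of~\cite{sarason,sedlock} is
\[
S_u^\alpha=S_u+\frac{\alpha}{1-\alpha\ol{u(0)}}\,K^u_0\otimes\wt{K^u_0}.
\]

\begin{thm}
If $|\alpha|\leq1$, then $\B^\alpha$ is the commutant of $S_u^\alpha$.
\end{thm}

\begin{proof}
Let $y\in\K$. Since $zy\perp zuH^2$, we have $S_uy=zy-\ip{zy}{u}u$, and
$\ip{zy}{u}=\ip{y}{\wt{K^u_0}}$. Therefore
\[
S_u^\alpha y-zy=\frac{\ip{zy}{u}}{1-\alpha\ol{u(0)}}\,(\alpha-u).
\]
Also $\alpha-u\notin\K$, because $\ip{\alpha-u}{u}=\alpha\ol{u(0)}-1\neq0$. So
$S_u^\alpha y$ is the only $x\in\K$ with $x-zy\in\C(\alpha-u)$. In particular,
$S_u^\alpha f=zf$ for $f\in\D$.

If a bounded operator $T$ commutes with $S_u^\alpha$, then
$\delta_Tf=S_u^\alpha Tf-zTf\in\C(\alpha-u)$ for $f\in\D$, so $T\in\B^\alpha$.

Conversely, let $A\in\B^\alpha$. After subtracting a scalar, $A$ has a symbol
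$\varphi+\alpha\ol u\varphi$ with $\varphi\in\M$. Apply Lemma~\ref{lem:key}
with $x=S_u^\alpha y$, so that $a=\alpha b$. It gives
$AS_u^\alpha y-zAy=\ip{\varphi}{\wt y}(\alpha-u)$, and hence
$AS_u^\alpha y=S_u^\alpha Ay$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{brownhalmos}
A.~Brown and P.~R. Halmos, \emph{Algebraic properties of Toeplitz operators},
J. Reine Angew. Math. \textbf{213} (1963/64), 89--102.

\bibitem{ct}
I.~Chalendar and D.~Timotin, \emph{Commutation relations for truncated Toeplitz
operators}, Oper. Matrices \textbf{8} (2014), 877--888. Numbering follows
arXiv:1305.6739.

\bibitem{garciaputinar}
S.~R. Garcia and M.~Putinar, \emph{Complex symmetric operators and
applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

\bibitem{gupatton}
C.~Gu and L.~Patton, \emph{Commutation relations for Toeplitz and Hankel
matrices}, SIAM J. Matrix Anal. Appl. \textbf{24} (2003), 728--746.

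\bibitem{sarason}
D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators},
Oper. Matrices \textbf{1} (2007), 491--526.

\bibitem{sedlock}
N.~A. Sedlock, \emph{Algebras of truncated Toeplitz operators}, Oper. Matrices
\textbf{5} (2011), 309--326. Numbering follows arXiv:1011.3425.

\bibitem{shalom}
T.~Shalom, \emph{On algebras of Toeplitz matrices}, Linear Algebra Appl.
\textbf{96} (1987), 211--226.

\bibitem{stz}
E.~Strouse, D.~Timotin, and M.~Zarrabi, \emph{A Szeg\H{o} type theorem for
truncated Toeplitz operators}, J. Approx. Theory \textbf{220} (2017), 12--29.
arXiv:1702.08147.

\end{thebibliography}

\end{document}
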